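\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\vr}{\varrho}
\newcommand{\vn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\gap}{gap}

\title{\bf The Osgood condition is sharp for weak-strong uniqueness\\ of rigid bodies in an incompressible inviscid fluid}
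\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many rigid bodies move in an incompressible inviscid fluid inside a smooth bounded domain of $\R^d$. Suppose that a weak solution has longitudinal velocity increments bounded by $\gamma(t)\omega(|x-y|)$, where $\gamma$ is merely integrable and $\omega$ is an Osgood modulus. We prove that the bodies do not collide, that the energy is conserved, and that every dissipative measure-valued solution with the same data coincides with this solution. This covers solutions obeying the Beale--Kato--Majda bound and planar solutions with bounded vorticity. Conversely, for every non-Osgood modulus and every geometry with connected fluid domain, there is a steady state with that modulus from which a second, measure-valued solution sets a body in motion.
\end{abstract}

\noindent{\bf Key words.} Euler equations, rigid bodies, measure-valued solutions, weak-strong uniqueness, Osgood condition.

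\medskip
\noindent{\bf AMS subject classifications.} 35Q31, 35A02, 35R37, 76B03.

\section{Introduction}

We study $N\ge1$ rigid bodies moving in an incompressible inviscid fluid of density one. The system fills a smooth bounded domain $\Omega\subset\R^d$, $d\ge2$. Initially the bodies occupy smooth domains $\B^1_0,\dots,\B^N_0$ whose closures are disjoint and contained in $\Omega$. Their densities $\vr^i$ are measurable and lie between two positive constants.

A \emph{configuration} is a tuple $q=(\eta^1,\dots,\eta^N)$ of orientation preserving isometries such that the sets $\B^i(q)=\eta^i(\B^i_0)$ again have disjoint closures in $\Omega$. The initial configuration $q_0$ consists of identities. We put
\[
\F(q)=\Omega\setminus\bigcup_i\overline{\B^i(q)},\qquad
\vr_q=1\ \text{ on }\F(q),\qquad \vr_q=\vr^i\circ(\eta^i)^{-1}\ \text{ on }\B^i(q).
\]
The least distance between two bodies, or between a body and $\partial\Omega$, is denoted by $\gap(q)$. Along a path $q(t)$ we write $\F(t)$, $\B^i(t)$ and $\vr$. The unit normal $\vn$ points out of the fluid, and $\DD u=\sym\nabla u$. Finally, $\mathcal R$ is the space of rigid fields $x\mapsto a+Wx$ with $W^T=-W$.

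The fluid velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{fluid}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p=0,\quad \dv u&=0&&\text{in }\F(t),\\
u\cdot\vn&=0&&\text{on }\partial\Omega,\\
u\cdot\vn&=u^i\cdot\vn&&\text{on }\partial\B^i(t).
\end{aligned}\right.
\end{equation}
The body velocities $u^i(t)\in\mathcal R$ obey Newton's laws:
\begin{equation}\label{body}
\dot\eta^i=u^i\circ\eta^i,\qquad
\int_{\B^i(t)}\vr\,(\partial_tu^i+u^i\cdot\nabla u^i)\cdot\sigma=\int_{\partial\B^i(t)}p\,\sigma\cdot\vn\quad\text{for all }\sigma\in\mathcal R .
\end{equation}
We regard $u$ as a field on $\Omega$, equal to $u^i$ on $\B^i(t)$.

\subsection{Discussion and main results}

Caggio, Kreml, Ne\v casov\'a, Roy and Tang \cite{CKNRT} introduced measure-valued solutions of \eqref{fluid}--\eqref{body} for $d=3$ and $N=1$. Their main theorem identifies such a solution with a strong solution of class $C_tH^3_x\cap C^1_tH^2_x$ having the same data. We determine all moduli of continuity for which this principle holds.

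A \emph{modulus} is a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is an \emph{Osgood modulus} if $\int_0^1dr/\omega(r)=\infty$. Weak and measure-valued solutions are defined in Section \ref{s:mv}. A weak solution has bounded energy, but is not required to satisfy an energy inequality.

\begin{Theorem}\label{main}
Let $\omega$ be an Osgood modulus and let $(q,u)$ be a weak solution of \eqref{fluid}--\eqref{body} on $[0,T)$, $T<\infty$. Assume that there is $\gamma\in L^1(0,T)$ such that, for a.e.\ $t$, the fluid velocity is continuous on $\overline{\F(t)}$ and
\begin{equation}\label{osg}
\Big|\big(u(t,x)-u(t,y)\big)\cdot\frac{x-y}{|x-y|}\Big|\le\gamma(t)\,\omega(|x-y|),\qquad x\ne y\in\F(t).
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $\inf_{t<T}\gap(q(t))>0$.
\item[(ii)] $u\in C([0,T);L^2(\Omega))$, and $\int_\Omega\vr|u|^2$ is constant.
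\item[(iii)] Every measure-valued solution $(\tilde q,Y,\D)$ on $[0,T')$, $T'\le T$, with the same initial data satisfies $\tilde q=q$, $\D=0$ and $Y_{t,x}=\delta_{u(t,x)}$ almost everywhere.
\end{enumerate}
\end{Theorem}

No other modulus has property (iii), even if one asks only for uniqueness of the motion of the bodies.

\begin{Theorem}\label{sharp}
Let $\F(q_0)$ be connected and let $\omega$ be a modulus with $\int_0^1dr/\omega(r)<\infty$. There is a steady weak solution $(q_0,u_0)$, with all bodies at rest and
\[
|u_0(x)-u_0(y)|\le C\omega(|x-y|),\qquad x,y\in\Omega,
\]
and a measure-valued solution on some interval $[0,T)$, with the same data and $\D=0$, for which $\B^1(t)\neq\B^1_0$ for all $t\in(0,T)$.
\end{Theorem}

Since $\gamma$ need only be integrable, Theorem \ref{main} contains the usual scale invariant criteria.

\begin{Corollary}\label{cor}
Conclusions (ii) and (iii) hold for a weak solution on $[0,T)$ if one of the following functions is integrable on $(0,\tau)$ for every $\tau<T$:
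\[
\text{\rm(a)}\ \ \sup_{p\ge2}p^{-1}\|\DD u\|_{L^p(\F(t))};\qquad\qquad
\text{\rm(b)}\ \ \|\curl u\|_{L^\infty(\F(t))},\quad d\in\{2,3\}.
\]
In particular, the planar solution with bounded vorticity of Glass and Sueur \cite{GS} is unique among all measure-valued solutions up to its first collision.
\end{Corollary}

Glass and Sueur proved uniqueness of their solution within its own log-Lipschitz class. Li and Wiedemann \cite{LW} obtained a compressible counterpart of \cite{CKNRT}. Without an energy condition, weak solutions are far from unique; see Feireisl and M\'acha \cite{FM}.

More is known for a fluid without bodies or walls. Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS} proved uniqueness among measure-valued solutions when $\DD u\in L^1_tL^\infty_x$. De Rosa, Inversi and Stefani \cite{DIS} considered exponentially integrable strain. Counterexamples in H\"older classes are given by Cheskidov, Zeng and Zhang \cite{CZZ}.

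The closest work is that of Armegioiu \cite{A}, on the torus. He shows that a steady flow is unique among admissible solutions exactly when its averaged longitudinal increments satisfy the Osgood condition. For unsteady flows he proves uniqueness when this condition holds uniformly in time and the energy is conserved. He also treats time-integrable bounds on the $L^p$ norms of the strain, for velocities bounded in some $H^\beta$, $\beta>0$; the Sobolev bound is derived from the equation when $\DD u\in L^1_tL^{\exp}_x$. Theorem \ref{main} allows walls and free bodies. It also allows every Osgood modulus with an integrable coefficient, assuming neither energy conservation nor a Sobolev bound.

We use the relative energy method of \cite{BDS,CKNRT}. Our last step, in which the mollification scale changes whenever the relative energy grows by a fixed factor, is the doubling argument that appears in \cite{A}. The main work lies in two other steps.

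First, a mollified velocity violates the boundary conditions. We therefore mollify the \emph{momentum}, as a one-form shifted into the fluid, and recover the fluid and body velocities from the kinetic energy. The resulting correction is a gradient, and no pressure estimate is needed.

Second, the mollification error is quadratic in the increments, while $\gamma^2$ need not be integrable. We prove that the error is nevertheless small on a set of scales that carries a divergent part of the Osgood integral.

Section \ref{s:mv} contains the definitions. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s:ws}, and Theorem \ref{sharp} in Section \ref{s:sharp}. Two computations are deferred to Section \ref{s:app}.

\section{Measure-valued solutions}\label{s:mv}

For a configuration $q$, let $H_q$ consist of the fields $v\in L^2(\Omega)^d$ that agree on each $\B^i(q)$ with some $v^i\in\mathcal R$ and satisfy
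\[
\int_\Omega v\cdot\nabla\chi=0\qquad\text{for all }\chi\in C^1(\overline\Omega).
\]
This encodes incompressibility and both boundary conditions. Let $V_q\subset H_q$ consist of the fields whose fluid part is smooth on $\overline{\F(q)}$.

Given a Lipschitz path $q(t)$, a \emph{test function} is a field $\varphi$ with $\varphi(t)\in V_{q(t)}$ that vanishes for $t$ near $T$. On the fluid and on each body it must agree with an element of $\bigcap_kW^{1,\infty}(0,T;C^k(\overline\Omega))$. Its derivatives are taken separately in each phase. We call $\varphi$ \emph{interior} if $\varphi(t)$ vanishes near $\partial\Omega$ and is rigid in a neighbourhood of each $\overline{\B^i(t)}$.

\begin{Definition}\label{def}
Let $u_0\in H_{q_0}$ and $E_0=\frac12\int_\Omega\vr_{q_0}|u_0|^2$. A triplet $(q,Y,\D)$ is a \emph{measure-valued solution} on $[0,T)$ with data $u_0$ if the following hold.
\begin{enumerate}
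\item $q$ is a Lipschitz path of configurations with $q(0)=q_0$.
\item $Y_{t,x}$ is a weakly-$*$ measurable family of probability measures on $\R^d$. For a.e.\ $t$ its mean $v=\langle Y,\vv\rangle$ belongs to $H_{q(t)}$, $Y=\delta_v$ on the bodies, and $\dot\eta^i=v^i\circ\eta^i$.
\item $\D\in L^\infty(0,T)$, $\D\ge0$, and for a.e.\ $t$
\begin{equation}\label{energy}
\frac12\int_\Omega\vr\,\langle Y_{t,x},|\vv|^2\rangle+\D(t)\le E_0 .
\end{equation}
\item There is a weakly-$*$ measurable family $\mu(t)$ of symmetric matrix-valued measures on $\overline{\F(t)}$ such that every test function satisfies
\begin{equation}\label{mom}
\int_0^T\Big(\int_\Omega\vr\,v\cdot\partial_t\varphi+\int_{\F(t)}\langle Y,\vv\otimes\vv\rangle:\nabla\varphi+\langle\mu,\nabla\varphi\rangle\Big)=-\int_\Omega\vr_{q_0}u_0\cdot\varphi(0).
\end{equation}
\item For some constant $\xi$, the total variation of $\mu(t)$ is at most $\xi\D(t)$ for a.e.\ $t$.
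\end{enumerate}
A pair $(q,u)$ with $u\in L^\infty(0,T;L^2(\Omega))$ is a \emph{weak solution} if $Y=\delta_u$ satisfies 1 and 2, and \eqref{mom} holds with $\mu=0$ for all interior test functions.
\end{Definition}

\begin{Remark}
We follow \cite{CKNRT}, with two adjustments. Test functions have the Lipschitz time regularity of $q$, as the uniqueness proof there also requires. Condition 5 is stated in the form that vanishing viscosity produces; the weaker form used in \cite{CKNRT} is treated in Remark \ref{r:xi}. For the measure-valued solution it is essential that test functions may slip along the boundary; see \cite{BSW}.
\end{Remark}

\section{Weak-strong uniqueness}\label{s:ws}

\subsection{Change of coordinates}\label{s:cc}

We use the classical transformation of \cite{IW}, parametrized by the configuration as in \cite{GS}. Fix a configuration $q_*$, and write $F,B^i,H,V,\vr_*$ for the associated objects. The norm of $L^2(\Omega)$ is $\|\cdot\|$. All other norms are taken over $F$ unless indicated.

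A rigid field $\sigma=a+Wx$ is the divergence of the skew matrix
\[
\Psi[\sigma]=\frac{a\otimes x-x\otimes a}{d-1}+\frac{Wx\otimes x-x\otimes Wx}{d}.
\]
Choose $\chi_i\in C_c^\infty(\Omega)$ with disjoint supports and $\chi_i=1$ near $\overline{B^i}$. For $z\in\mathcal R^N$ the field $\ell(z)=\sum_i\dv(\chi_i\Psi[z^i])$ is solenoidal and equals $z^i$ near $\overline{B^i}$. For $w\in H$ put $\ell w=\ell(w^1,\dots,w^N)$. Then $w-\ell w$ lies in the subspace $H^0\subset H$ of fields vanishing on the bodies. The solenoidal fields in $C_c^\infty(F)$ are dense in $H^0$.

For $z$ in a small closed ball of $\mathcal R^N$, let $\Phi_z$ be the time-one flow of $\ell(z)$. It preserves volume, is an isometry near each body, and is the identity near $\partial\Omega$. Thus $z$ is a coordinate for the configurations $q(z)$ near $q_*$. Set
\[
A=\nabla\Phi_z,\qquad g=g_z=A^TA,\qquad \PP_zw=(Aw)\circ\Phi_z^{-1}.
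\]
Then $g=I$ near $\partial F$, and $\PP_z$ maps $H$ onto $H_{q(z)}$ and $V$ onto $V_{q(z)}$.

For $v\in H$, define $\beta_z(v)\in\mathcal R^N$ by requiring that the smooth solenoidal field $A^{-1}\partial_z\Phi_z[\beta_z(v)]$ equal $v^i$ on each $B^i$. The map $\beta_z$ is linear in $(v^i)$ and smooth in $z$. The relative velocity
\[
c(v)=v-A^{-1}\partial_z\Phi_z[\beta_z(v)]
\]
belongs to $H^0$. For $v,w\in H$ and $\psi\in V$ define
\begin{gather*}
m_z(v,w)=\int_\Omega\vr_*\,gv\cdot w,\qquad m'_z(v;\cdot,\cdot)=\partial_zm_z[\beta_z(v)],\\
b_z(v,w,\psi)=\int_\Omega\vr_*Aw\cdot\partial_zA[\beta_z(v)]\psi+\int_FAw\cdot\big(c(v)\cdot\nabla\big)(A\psi).
\end{gather*}
The forms $m_z$ are uniformly coercive, and $m'_z$ is bounded on $H^3$. Since $c(v)\in H^0$,
\begin{equation}\label{skew}
b_z(v,w,\psi)+b_z(v,\psi,w)=m'_z(v;w,\psi),\qquad v\in H,\quad w,\psi\in V.
\end{equation}

We use two norms on $V$:
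\[
\|\psi\|_1=\|\psi\|+\|\psi\|_{C^1},\qquad |\psi|_z=\|\psi\|_{L^\infty(\Omega)}+\|\sym(g_z\nabla\psi)\|_{L^\infty}.
\]
Since $A^T(\nabla\PP_z\psi\circ\Phi_z)A=g\nabla\psi+O(|\psi|)$, the second is equivalent to $\|\psi\|_{L^\infty(\Omega)}$ plus the maximum of $|\DD\PP_z\psi|$ in the fluid. In Section \ref{a:korn} we prove the Korn-type inequalities
\begin{equation}\label{korn}
\|\nabla\psi\|_{L^2}\le C|\psi|_z,\qquad \big\||\psi|\,|\nabla\psi|\big\|_{L^2}\le C\|\psi\|\,|\psi|_z .
\end{equation}
The field $c(v)-v$ is smooth and of size $O(\|v\|)$, and $gw\cdot(w\cdot\nabla\psi)$ involves only $\sym(g\nabla\psi)$. Hence, for all $z,\zeta$ in the chart,
\begin{gather}
|b_z(v,w,\psi)|\le C\|v\|\|w\|\|\psi\|_1,\qquad |b_z(w,w,\psi)|\le C\|w\|^2|\psi|_z,\label{b1}\\
|b_\zeta(\psi,w,\psi)|+|\partial_\zeta b_\zeta(\psi,w,\psi)|\le C\|w\|\|\psi\|\,|\psi|_z.\label{b2}
\end{gather}

Consider a measure-valued solution on a time interval where it stays in the chart. Write its mean velocity as $\PP_zv$. Its kinematic condition reads $\dot z=\beta_z(v)$. For $\varphi=\PP_z\psi(t)$ the chain rule gives
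\[
(\partial_t\varphi+\PP_zv\cdot\nabla\varphi)\circ\Phi_z=\partial_t(A\psi)+c(v)\cdot\nabla(A\psi).
\]
As $\nabla\varphi$ is skew on the bodies, it follows that
\begin{equation}\label{chain}
\int_\Omega\vr\,\PP_zv\cdot\partial_t\varphi+\int_{\F(t)}\PP_zv\otimes\PP_zv:\nabla\varphi=m_z(v,\psi')+b_z(v,v,\psi).
\end{equation}
Put $\Delta=E_0-\frac12m_z(v,v)$. By \eqref{energy},
\begin{equation}\label{var}
\D+\frac12\int_{\F(t)}\langle Y,|\vv-\PP_zv|^2\rangle\le\Delta .
\end{equation}
Both $\mu$ and the covariance of $Y$ are symmetric. Thus \eqref{mom} gives, for fixed $\psi\in V$,
\begin{equation}\label{eq}
\frac d{dt}m_z(v,\psi)=b_z(v,v,\psi)+\Lambda_t(\psi),\qquad|\Lambda_t(\psi)|\le C\Delta(t)|\psi|_z .
\end{equation}
For a weak solution, \eqref{eq} holds with $\Lambda=0$ for interior $\psi$, and these are dense in $H$. In both cases we take the weakly continuous representative of $v$, which attains the initial data. For a measure-valued solution, $\Delta\ge0$ then holds at every time.

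Call a path $U(t)\in V$ \emph{regular} if it is Lipschitz in $H$ and bounded in every $C^k(\overline F)$. By mollification in time, such a path can be used as a time-dependent test field in \eqref{eq}. By \eqref{skew}, $\frac12\frac d{dt}m_z(U,U)=m_z(U',U)+b_z(v,U,U)$. With $w=U-v$ we obtain
\begin{equation}\label{rel}
\frac d{dt}\Big(\frac12m_z(U,U)-m_z(v,U)\Big)=m_z(U',w)+b_z(U,w,U)-b_z(w,w,U)-\Lambda_t(U).
\end{equation}

\subsection{The regularized solution}\label{s:reg}

Let $I$ be a compact interval of positive length on which the solution of Theorem \ref{main} stays in a chart. We now write $(z,u)$ for its transformed form, and assume $\gamma\ge1$. Constants may depend on the chart, on $\omega$, on $\sup\|u\|$ and on $\|\gamma\|_{L^1}$, but not on time or on the small parameter $r$. By concavity $\omega(r)/r$ is nonincreasing; in particular $r\le C\omega(r)$.

Let $\nu$ be a smooth field with $|\nu|\le1$ and $\nu=-\vn$ on $\partial F$, and put $\Theta(x)=x+3r\nu(x)$. For small $r$, the set $\Theta(\overline F)$ lies in $F$ at distance at least $2r$ from $\partial F$. Let $\kappa_r$ be a standard even mollifier supported in $B(0,r)$, and write $h_r=\kappa_r*h$. On $\overline F$ define
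\[
Mh=h_r\circ\Theta,\qquad Sh=(\nabla\Theta)^TMh,\qquad \Gamma=\Gamma_r=(\nabla u_r)\circ\Theta .
\]
We also set
\[
[h]_r^4=r^{-d}\iint_{x,y\in F,\ |x-y|\le4r}|h(x)-h(y)|^4,\qquad \theta=[u]_r+r(1+\|u\|_{L^4}).
\]

\begin{Lemma}\label{l:moll}
For a.e.\ $t\in I$ we have $\|u\|_{L^\infty}\le C\gamma$ and
\begin{align}
\|Mu-u-3r\Gamma\nu\|_{L^\infty}+r\|\sym(g\Gamma)\|_{L^\infty}&\le C\gamma\omega(r),\label{m1}\\
r^k\|Mu\|_{C^k}+r^{k+1}\|\Gamma\|_{C^k}+r^{3/2}\|\Gamma\|_{C^{1/2}}&\le C\gamma\omega(r),\qquad k=2,3,\label{m2}\\
r\|\Gamma\|_{L^\infty}+\theta+\theta^2&\le C\gamma\omega(r)|\log r|.\label{m3}
\end{align}
\end{Lemma}

\begin{proof}
We start with an elementary fact. Let a set $E$ of diameter at most $C\rho$ contain a ball $B(0,\rho)$, and suppose that $|(w(y)-w(y'))\cdot(y-y')|\le\rho\delta$ on $E\times E$. Then $w$ is within $C\delta$ of a rigid field on $E$. Indeed, we may assume $w(0)=0$. Then $|w(y)\cdot y|\le\rho\delta$, so $|w(y)\cdot y'+w(y')\cdot y|\le3\rho\delta$. Taking $y'=\rho e_k/2$ shows that $w(y)=By+O(\delta)$ for a matrix $B$. Hence $|By\cdot y|\le C\rho\delta$ on $B(0,\rho)$, and $\sym B=O(\delta/\rho)$.

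Applied to the whole physical fluid domain, this fact and the $L^2$ bound give $\|u\|_{L^\infty}\le C\gamma$. Next fix $x\in\overline F$ and let $E=\overline F\cap\overline{B(x,4r)}$, which contains $B(\Theta x,r)$. Freezing $A$ at $x$ in \eqref{osg} costs $O(\gamma r^2)$, so
\[
|g(x)(u(y)-u(y'))\cdot(y-y')|\le C\gamma r\omega(r)\qquad\text{on }E\times E.
\]
Hence there is a matrix $B$, with $g(x)B$ skew, such that
\begin{equation}\label{aff}
|u(y)-u(x)-B(y-x)|\le C\gamma\omega(r),\qquad y\in E.
\end{equation}
Convolution gives $\Gamma(x)=B+O(\gamma\omega(r)/r)$ and \eqref{m1}. It also gives $|\nabla^ju_r(\Theta x)|\le C\gamma\omega(r)r^{-j}$ for $j\ge2$. Together with $|\Gamma|\le C\gamma/r$, this proves the $C^k$ bounds in \eqref{m2}.

Comparing \eqref{aff} at the scales $r$ and $2r$ gives $\|\Gamma_r-\Gamma_{2r}\|_{L^\infty}\le C\gamma\omega(r)/r$. By interpolation, $\|\Gamma_r-\Gamma_{2r}\|_{C^{1/2}}\le C\gamma\omega(r)r^{-3/2}$. Summation over the scales $r,2r,4r,\dots$, up to a fixed one, proves the remaining bounds on $\Gamma$. By \eqref{aff}, the increments of $u$ over distances at most $4r$ are now $O(\gamma\omega(r)|\log r|)$. This bounds $[u]_r$ and, since $\|u\|\le C$, also $[u]_r^2$. Finally, $\|u\|_{L^4}^2\le C\gamma$.
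\end{proof}

For $w\in H^0$ the field
\[
S^*w(y)=\int_F\kappa_r(\Theta x-y)\nabla\Theta(x)w(x)\,dx
\]
belongs to $C_c^\infty(F)$. Its divergence is $-\int_F\nabla_x[\kappa_r(\Theta x-y)]\cdot w=0$. Therefore $Kw=\ell w+S^*(w-\ell w)$ is an interior test field for every $w\in H$. It satisfies $\|Kw\|\le C\|w\|$ and $\|Kw\|_1\le Cr^{-1-d/2}\|w\|$.

We define the \emph{regularized solution} $U(t)\in H$ and its \emph{residual} $f(t)\in H^*$ by
\begin{equation}\label{defU}
m_z(U,w)=m_z(u,Kw),\qquad\langle f,w\rangle=m_z(U',w)+b_z(U,w,U),\qquad w\in H.
\end{equation}

\begin{Proposition}\label{p:reg}
The path $U$ is regular, $\|U\|\le C$, and $U(t)\to u(t)$ in $H$ for every $t\in I$ as $r\to0$. Almost everywhere on $I$,
\begin{gather}
\|U\|_1+\|f\|\le Cr^{-d-2},\label{u1}\\
\|U-u\|+\|U-u\|_{L^4}\le C\theta,\label{u2}\\
\|U-Mu\|_{C^s}\le C\gamma\omega(r)r^{-s}\quad(\tfrac12\le s\le\tfrac52),\label{u3}\\
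|U|_z\le C\gamma\,\frac{\omega(r)}r,\qquad\|U\|_1\le C\gamma\,\frac{\omega(r)}r|\log r|,\label{u4}\\
\|f\|\le C\theta^2/r.\label{res}
\end{gather}
\end{Proposition}

\begin{proof}
Put $\alpha=gu$. By definition,
\[
m_z(U-u,w)=\int_F(S\alpha-\alpha)\cdot(w-\ell w).
\]
Thus $\|U-u\|\le C\|S\alpha-\alpha\|_{L^2}$. This quantity is bounded, tends to zero, and is at most $C\theta$. Since $\frac d{dt}m_z(U,w)=b_z(u,u,Kw)$, the path $U$ is Lipschitz in $H$ with $\|U'\|\le Cr^{-1-d/2}$.

Let $\Pi$ be the projection of $L^2(F)^d$ onto $\{g^{-1}\nabla\phi:\phi\in H^1(F)\}$ with kernel $H^0$. It is given by the conormal problem for $\dv(g^{-1}\nabla\,\cdot)$. We use the standard $L^p$ and Schauder estimates for that problem \cite{ADN,L}, which are uniform in $z$. They say that $\Pi$ is bounded on $L^4$, on $W^{1,4}$, and on $C^s$ for noninteger $s>0$. For such $s$ they also give
\begin{equation}\label{sch}
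\|\Pi h\|_{C^s}\le C\|h\cdot\vn\|_{C^s(\partial F)}\qquad\text{if }\dv h=0.
\end{equation}
Taking $w\in H^0$ in \eqref{defU} shows that $S\alpha=gU+\nabla\phi$ in $F$ for some $\phi$. Put $h=g^{-1}S\alpha$. Since $\Pi$ annihilates $U-\ell U$ and $u-\ell u$,
\begin{equation}\label{repr}
h-U=g^{-1}\nabla\phi=\Pi(h-\ell U)=\Pi\big(h-u+\ell(u-U)\big).
\end{equation}
The bounds $\|h\|_{C^k}\le C_kr^{-k-d/2}$ now give the regularity of $U$ and \eqref{u1}. Jensen's inequality gives $\|h-u\|_{L^4}+r\|h\|_{W^{1,4}}\le C\theta$. Hence \eqref{u2} holds, and also
\begin{equation}\label{u5}
\|\nabla\phi\|_{L^4}+r\|U\|_{W^{1,4}}\le C\theta .
\end{equation}

For \eqref{u3} it suffices, by interpolation, to take $s\in\{\frac12,\frac52\}$. The field $\hat u=\operatorname{adj}(\nabla\Theta)Mu$ is solenoidal by the Piola identity. Both $h-\hat u$ and $h-Mu$ have the form $\int\kappa_r(\Theta x-y)e(x,y)u(y)\,dy$. Here the matrix $e$ has bounded derivatives and is $O(r)$ on the support of the kernel. Their $C^s$ norms are therefore at most $C\gamma r^{1-s}$.

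On $\partial F$ we have $g=I$ and $\nu=-\vn$, so \eqref{m1} gives
\[
(\hat u-\ell u)\cdot\vn=(\hat u-u)\cdot\vn=-3r\,\Gamma\vn\cdot\vn+O(\gamma\omega(r))=O(\gamma\omega(r)).
\]
By \eqref{m2}, the $C^3(\partial F)$ norm of this function is $O(\gamma\omega(r)r^{-3})$. Interpolation and \eqref{sch} give $\|\Pi(\hat u-\ell u)\|_{C^s}\le C\gamma\omega(r)r^{-s}$. Finally, $\|\Pi\ell(u-U)\|_{C^s}\le C\theta\le C\gamma\omega(r)r^{-1/2}$ by \eqref{m3}. We have bounded every term in
\[
U-Mu=(h-Mu)-\Pi(h-\hat u)-\Pi(\hat u-\ell u)-\Pi\ell(u-U),
\]
which proves \eqref{u3}.

Since $\nabla Mu=\Gamma+O(\gamma)$, the bounds \eqref{u4} follow from \eqref{m1}, \eqref{m3} and \eqref{u3} with $s=1$. The estimate \eqref{res} is derived in Section \ref{a:res}.
\end{proof}

\subsection{Choice of scales}

For $n\ge n_0$, with $n_0$ large and fixed, define $r_n$ and $L_n$ by
\[
\omega(r_n)=2^{-n},\qquad L_n=\omega(r_n)/r_n .
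\]
Concavity gives $r_{n+1}\le r_n/2$ and $L_{n+1}\ge L_n$. Since $\int_{r_{n+1}}^{r_n}dr/\omega\le2/L_n$, the Osgood condition gives $\sum1/L_n=\infty$. By monotonicity, $\sum1/L_{2n}=\infty$ as well. Consequently
\begin{equation}\label{N}
\sum_{n\in\mathcal N}\frac1{L_{2n}}=\infty,\qquad\text{where }\ \mathcal N=\{n\ge n_0:L_{2n}\le2^{n/200}\}.
\end{equation}
For $n\in\mathcal N$ and $k\le2n$ we have $r_k\ge2^{-3n}$, and so $|\log r_k|\le Cn$.

Write $U_k,f_k,\theta_k,M_k$ for the objects at scale $r_k$, and put
\[
W_k=U_{k+1}-U_k,\qquad D_k=m_z(W_k,W_k)^{1/2},\qquad Z_n=2^{-n/16}+\sum_{k=n_0}^{2n-1}2^{-|k-n|/8}D_k .
\]
The next lemma expresses the locality of the nonlinearity in scale, in the spirit of \cite{CCFS}. Its point is that $\gamma$ enters only linearly.

\begin{Lemma}\label{l:Z}
For $n\in\mathcal N$ we have $\|f_n\|\le C\gamma L_{2n}Z_n$. Moreover, $X_n=Z_n$ satisfies, a.e.\ on $I$,
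\begin{equation}\label{X}
|X_n'|\le C\gamma L_{2n}X_n,\qquad|X_n'|\le C2^{3(d+2)n},\qquad X_n\le C(n\gamma2^{-n})^{1/16}.
\end{equation}
\end{Lemma}

\begin{proof}
We first claim that
\begin{equation}\label{W}
\|W_k\|_{C^s}\le C\gamma2^{-k}r_{k+1}^{-s},\qquad s\in\{\tfrac12,2\}.
\end{equation}
By \eqref{u3}, it suffices to consider $M_{k+1}u-M_ku$. The terms $3r\Gamma_r\nu$, for $r=r_k,r_{k+1}$, obey the bound by \eqref{m2}. After subtracting them, the difference is $O(\gamma2^{-k})$ in $L^\infty$ by \eqref{m1}, and $O(\gamma2^{-k}r_{k+1}^{-2})$ in $C^2$. Interpolation proves \eqref{W}.

Let $n_0\le j\le2n$ and write
\[
u=U_{n_0}+\sum_{k=n_0}^{2n-1}W_k+(u-U_{2n}).
\]
For $k<j$ we use the Gagliardo--Nirenberg inequality $\|W\|_{W^{1,4}}^2\le C\|W\|_{L^2}\|W\|_{C^2}$ and $r_j\le2^{k+1-j}r_{k+1}$:
\[
r_j^{-1}[W_k]_{r_j}^2\le Cr_j\|W_k\|_{W^{1,4}}^2\le C\gamma D_k2^{-k}r_jr_{k+1}^{-2}\le C\gamma L_j2^{k-j}D_k .
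\]
For $j\le k<2n$, the definition of $[\cdot]_r$ gives
\[
r_j^{-1}[W_k]_{r_j}^2\le Cr_j^{-1/2}\|W_k\|_{C^{1/2}}D_k\le C\gamma2^{-k}(r_jr_{k+1})^{-1/2}D_k\le C\gamma L_{2n}2^{(j-k)/2}D_k .
\]
By \eqref{u2} and \eqref{m3},
\[
r_j^{-1}[u-U_{2n}]_{r_j}^2\le Cr_j^{-1}\theta_{2n}^2\le C\gamma L_j\,n2^{j-2n}.
\]
Also $r_j^{-1}[U_{n_0}]_{r_j}^2+r_j(1+\|u\|_{L^4})^2\le C\gamma2^{-j}$. Now \eqref{res} and the Cauchy--Schwarz inequality yield
\[
\|f_j\|\le C\gamma L_{2n}\Big(\sum_{k=n_0}^{2n-1}2^{-|k-j|/4}D_k+n2^{j-2n}+2^{-j}\Big).
\]
Summing with the more slowly decaying weight, we get
\begin{equation}\label{sumf}
\sum_{j=n_0}^{2n}2^{-|j-n|/8}\|f_j\|\le C\gamma L_{2n}Z_n .
\end{equation}
This contains the bound on $f_n$.

Subtract the definitions of $f_{k+1}$ and $f_k$, test with $W_k$, and use \eqref{skew}:
\[
\tfrac12(D_k^2)'=\langle f_{k+1}-f_k,W_k\rangle-b_z(W_k,W_k,U_k)+\tfrac12m_z'(u-U_{k+1};W_k,W_k).
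\]
By \eqref{b1},
\[
|D_k'|\le C(\|f_k\|+\|f_{k+1}\|)+C(1+|U_k|_z)D_k.
\]
The first bound in \eqref{X} follows from \eqref{u4} and \eqref{sumf}, and the second from \eqref{u1}. The third follows from $D_k\le C\min(1,n\gamma2^{-k})\le C(n\gamma2^{-k})^{1/16}$.
\end{proof}

At a given scale, only a limited range of values of $\gamma$ can make $X_n$ grow. These ranges overlap little, so most scales are harmless.

\begin{Lemma}\label{l:sel}
Let $X_n$, $n\in\mathcal N$, be positive Lipschitz functions on $I$ satisfying \eqref{X}. There is $\mathcal G\subset\mathcal N$ such that $\sum_{n\in\mathcal G}1/L_n=\infty$ and $\sup_IX_n\le C2^{-n/80}$ for $n\in\mathcal G$.
\end{Lemma}

\begin{proof}
Let $P=3d+7$ and
\[
G_n=\int_{\{t\in I:\ 2^{n/2}<\gamma\le2^{Pn}\}}\gamma .
\]
For any $s>0$, the sum of $1/n$ over $s/P\le n<2s$ is bounded independently of $s$. Hence $\sum_nG_n/n\le C\int_I\gamma$.

Take $n\in\mathcal N$ large and put $\bar X=\max(X_n,2^{-n/40})$. The set $\{\gamma\le2^{n/2}\}$ has positive measure. Almost everywhere on it, the third bound in \eqref{X} gives $\bar X=2^{-n/40}$, and hence $\bar X'=0$. The set $\{\gamma>2^{Pn}\}$ has measure at most $C2^{-Pn}$, and there we use the second bound. On the remaining set we use the first. Altogether,
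\[
\int_I|(\log\bar X)'|\le C_1L_{2n}G_n+C2^{n/40}2^{-n}.
\]
Let $\mathcal G$ consist of the large $n\in\mathcal N$ with $C_1L_{2n}G_n\le(n\log2)/80$. For these, $\sup\bar X\le C2^{-n/80}$. For the other large $n\in\mathcal N$ we have $1/L_{2n}\le CG_n/n$, which is summable. Thus \eqref{N} gives $\sum_{\mathcal G}1/L_n\ge\sum_{\mathcal G}1/L_{2n}=\infty$.
\end{proof}

\begin{Proposition}\label{p:good}
The function $m_z(u,u)$ is constant on $I$. There is a set $\mathcal G\subset\mathcal N$ such that
\begin{equation}\label{good}
\sum_{n\in\mathcal G}\frac1{L_n}=\infty,\qquad\sup_I\|U_n-u\|+\int_I\|f_n\|\le C2^{-n/200}\quad(n\in\mathcal G).
\end{equation}
\end{Proposition}

\begin{proof}
By Lemmas \ref{l:Z} and \ref{l:sel}, $\int_I\|f_n\|\to0$ along a subsequence. By \eqref{skew} and \eqref{defU}, for $\psi\in V$,
\begin{align*}
\tfrac d{dt}m_z(U_n,U_n)&=2\langle f_n,U_n\rangle+m_z'(u-U_n;U_n,U_n),\\
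\tfrac d{dt}m_z(U_n,\psi)&=b_z(U_n,U_n,\psi)+\langle f_n,\psi\rangle+m_z'(u-U_n;U_n,\psi).
\end{align*}
Integrate in time and pass to the limit along this subsequence. We find that $m_z(u,u)$ is constant, and that $u$ satisfies \eqref{eq} with $\Lambda=0$ for all $\psi\in V$.

We may therefore use \eqref{rel} with $v=u$. For $w=U_n-u$ it reads
\[
\tfrac12\tfrac d{dt}m_z(w,w)=\langle f_n,w\rangle-b_z(w,w,U_n).
\]
Thus $\rho_n=(m_z(w,w)+4^{-n})^{1/2}$ is Lipschitz, with $|\rho_n'|\le C\|f_n\|+C|U_n|_z\rho_n$. Also $\rho_n\le C\min(1,n\gamma2^{-n})$ for $n\in\mathcal N$. Hence $X_n=Z_n+\rho_n$ satisfies \eqref{X}. A second application of Lemma \ref{l:sel} gives \eqref{good}, because $\int_I\|f_n\|\le CL_{2n}\sup Z_n$ and $L_{2n}\le2^{n/200}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{(i)} The function $G(t)=\gap(q(t))$ is Lipschitz. Fix a time at which $G$ and $q$ are differentiable and the kinematic condition and \eqref{osg} hold. Let $x,y\in\partial\F(t)$ realize the gap, and put $e=(x-y)/|x-y|$. Move $x$ and $y$ with their bodies, a point of $\partial\Omega$ being at rest. Their distance is at least $G$ at all times and equals $G$ at time $t$. So $G'(t)$ is the component along $e$ of their relative velocity.

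The vector $e$ is normal to $\partial\F(t)$ at both points, so the solid velocities may be replaced by the fluid ones. Thus $G'\ge-\gamma\,\omega(G)$, and
\[
\int_{G(t)}^{G(0)}\frac{dr}{\omega(r)}\le\|\gamma\|_{L^1}.
\]
The Osgood condition gives (i).

\smallskip
\emph{(ii)} Every time in $[0,T)$ has a neighbourhood $I$ as in Section \ref{s:reg}. By Proposition \ref{p:good}, the energy is constant on $I$, and $u$ is a uniform limit of continuous paths in $H$.

\smallskip
\emph{(iii)} Let $t_0$ be the supremum of the times up to which the two configurations and the two mean velocities agree. Suppose that $t_0<T'$. By weak continuity they agree at $t_0$. Take $q_*=q(t_0)$ and an interval $I=[t_0,t_1]$, $t_1>t_0$, on which both solutions stay in the chart. Denote the transformed measure-valued solution by $(\tilde z,v)$. By (ii), $\Delta(t_0)=0$. Define
\[
y=\big(|\tilde z-z|^2+m_{\tilde z}(v-u,v-u)+2\Delta\big)^{1/2},
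\]
and define $y_n$ in the same way with $U_n$ in place of $u$. The function
\[
y_n^2=|\tilde z-z|^2+2E_0+m_{\tilde z}(U_n,U_n)-2m_{\tilde z}(v,U_n)
\]
is absolutely continuous. Put $\eps_n=2^{-n/400}$. By \eqref{good}, $|y-y_n|\le C\eps_n^2$ for $n\in\mathcal G$. Hence $y$ is continuous, and $y(t_0)=0$.

We estimate the right side of \eqref{rel}, written for $(\tilde z,v)$, with $w=U_n-v$. By \eqref{defU} and \eqref{b2}, $\|U_n'\|\le C(\|f_n\|+|U_n|_z)$. Replacing $\tilde z$ by $z$ and using \eqref{b2} again gives
\[
|m_{\tilde z}(U_n',w)+b_{\tilde z}(U_n,w,U_n)|\le C\big(\|f_n\|+|\tilde z-z|\,|U_n|_z\big)\|w\| .
\]
By \eqref{b1} and \eqref{eq}, the other two terms are at most
\[
Cy_n^2|U_n|_{\tilde z}\le Cy_n^2\big(|U_n|_z+|\tilde z-z|\,\|U_n\|_1\big).
\]
Finally, $|\beta_{\tilde z}(v)-\beta_z(u)|\le C(y_n+\|U_n-u\|)$. With \eqref{u4} we conclude that, for $n\in\mathcal G$,
\begin{equation}\label{gron}
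(y_n^2)'\le C\gamma L_n(1+ny)\,y_n^2+C(\|f_n\|+\eps_n^2)\,y_n .
\end{equation}

Suppose that $y$ does not vanish identically on $I$. For large $n$, let $\tau_n$ be the first time at which $y=\eps_n$. The intervals $(\tau_{n+1},\tau_n)$ are disjoint, and $ny\le n\eps_n\le C$ on each of them. For $n\in\mathcal G$, Gronwall's lemma and \eqref{good} give
\[
\eps_n-C\eps_n^2\le(\eps_{n+1}+C\eps_n^2)\exp\Big(CL_n\int_{\tau_{n+1}}^{\tau_n}\gamma\Big).
\]
Since $\eps_n/\eps_{n+1}$ is a constant larger than one, $\int_{\tau_{n+1}}^{\tau_n}\gamma\ge1/(CL_n)$ for all large $n\in\mathcal G$. Summation over $\mathcal G$ contradicts $\gamma\in L^1$.

Thus $y=0$ on $I$, contrary to the choice of $t_0$. So the configurations and the mean velocities agree on $[0,T')$. Then $\Delta=0$ by (ii), and \eqref{var} gives $\D=0$ and $Y=\delta_u$. \qed

\begin{Remark}\label{r:xi}
Suppose that the full increments $|u(t,x)-u(t,y)|$ obey the bound in \eqref{osg}. Then \eqref{aff} holds with $B=0$, so $\|U_n\|_1\le C\gamma L_n$. The symmetry of $\mu$ and condition 5 of Definition \ref{def} may then be replaced by
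\[
|\langle\mu,\nabla\varphi\rangle|\le\xi(t)\D(t)\|\varphi\|_{C^1(\overline{\F(t)})},\qquad \xi,\ \xi\gamma\in L^1(0,T).
\]
Indeed, \eqref{gron} holds with $(1+\xi)\gamma$ in place of $\gamma$. This includes the setting of \cite{CKNRT}, where $\omega(r)=r$ and $\gamma$ is bounded on compact intervals.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{cor}]
On $[0,\tau]$ the domains $\F(t)$ are uniformly smooth. We combine Korn's and Morrey's inequalities in $L^{2d}$, rescaled, with H\"older's inequality. For small $r$ and $p\ge2d$, they show that on $\F(t)\cap B(x,r)$ the field $u$ is within $Cr^{1-d/p}\|\DD u\|_{L^p}$ of a rigid field. The constant does not depend on $p$. They also show that $u$ is continuous up to the boundary, with $\|u\|_{L^\infty}\le C(\|\DD u\|_{L^{2d}}+\|u\|)$. In case (a), the choice $p=2d+|\log r|$ gives \eqref{osg} on $(0,\tau)$ with $\omega(r)=r\log(e/r)$ for $r\le1$.

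Case (b) reduces to (a) by the classical Calder\'on--Zygmund bound for the div--curl system, $\|\nabla u\|_{L^p}\le Cp(\|\curl u\|_{L^\infty}+\|u\|)$. The solution of \cite[Theorem 1]{GS} has bounded vorticity and exists until collision.
\end{proof}

\section{Non-uniqueness without the Osgood condition}\label{s:sharp}

We prove Theorem \ref{sharp}. Flattening a shear layer releases energy, which pays for the Reynolds stress that does the flattening. This mechanism is known from \cite{Sz,A}. We use part of the energy to move a body.

\medskip\noindent\emph{Step 1: the steady flow.}
Take $q_*=q_0$ and a ball $\mathcal O$ with $\overline{\mathcal O}\subset F$. Choose the cutoffs $\chi_i$ to vanish on $\mathcal O$, so that $\Phi_z$ is the identity there. There are smooth $\va,\pi$ on $\R^d$ and $s_0>0$ such that
\[
\dv\va=0,\qquad\va\cdot\nabla\va=-\nabla\pi,\qquad\va\cdot\nabla\pi=0,
\]
$\pi$ takes every value in $[-s_0,s_0]$, and $\{|\pi|\le s_0\}$ is a compact subset of $\mathcal O$ on which $\nabla\pi\ne0$.

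For even $d$, start from $\va=Jx$ and $\pi=|x|^2/2-1$, where $J$ is skew and $J^2=-I$. For odd $d$ we use Gavrilov's theorem \cite{G}: the three equations have a solution $(\va_3,\pi_3)\in C_c^\infty(\R^3)$ with $\va_3\ne0$. Since $3\int\pi_3=-\int|\va_3|^2$, the minimum of $\pi_3$ is negative. On $\R^3\times\R^{d-3}$ put
\[
\va=(\va_3(x'),Jx''),\qquad\pi=\pi_3(x')+|x''|^2/2-c_1,
\]
where $c_1\in(\min\pi_3,0)$ is a regular value, provided by Sard's theorem. In both cases a dilation and a translation finish the construction.

Let $a\in C_c(-s_0,s_0)$. The field $a(\pi)\va$ belongs to $H^0$, and $\dv(a(\pi)^2\va\otimes\va)=-a(\pi)^2\nabla\pi$ is a gradient on $\Omega$ supported in $\mathcal O$. So this field is a steady solution with the bodies at rest. Let $a_0$ be $\operatorname{sgn}(s)\omega(|s|)$ times a smooth cutoff equal to one near $0$, and put $u_0=a_0(\pi)\va$. By subadditivity of $\omega$, this field has modulus $C\omega$.

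\medskip\noindent\emph{Step 2: flattening the layer.}
Fix an odd $\vartheta\in C_c^\infty(-1,1)$, nonnegative on $(0,1)$ and not identically zero. For small $h>0$ set
\[
a_h(s)=a_0(s)-c_0\,\omega(h)\vartheta(s/h),\qquad v_h=a_h(\pi)\va .
\]
The field $\va$ does not vanish where $\nabla\pi\ne0$. By the coarea formula, $\|v_h\|^2$ is therefore the integral of $a_h^2$ against a continuous positive weight. Concavity gives $|a_0(s)|\ge\omega(h)|s|/h$ for $|s|\le h$. For a small fixed $c_0>0$ it follows that
\begin{equation}\label{gain}
\tfrac12\|v_h\|^2\le E_0-c_2h\,\omega(h)^2,\qquad c_2>0 .
\end{equation}

Let $0<\eps\le1$. Since $\omega$ is not Osgood, the relation $\int_0^{h(t)}dr/\omega=\eps t$ defines an increasing function with $h(0)=0$ and $\dot h=\eps\omega(h)$. Put $\Upsilon(t)=h\,\omega(h)^2$. The function $\partial_ta_h$ is odd in $s$, and $0\le\omega'(h)\le\omega(h)/h$. Hence $\partial_ta_h=\partial_sP$, where $P(t,\cdot)$ is supported in $[-h,h]$ and $|P|\le C\eps\omega(h)^2$.

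Let $\vb=\nabla\pi/|\nabla\pi|^2$, so that $\partial_tv_h=(\vb\cdot\nabla P(\pi))\va$. Define $\Sigma_1=-P(\pi)(\va\otimes\vb+\vb\otimes\va)$. Since $\va\cdot\nabla P(\pi)=0$, we have $\partial_tv_h+\dv\Sigma_1=O(|P(\pi)|)$. Therefore
\begin{equation}\label{S1}
\|\Sigma_1\|_{L^1}\le C\eps\Upsilon,\qquad\Big|\int\partial_tv_h\cdot\psi-\int\Sigma_1:\DD\psi\Big|\le C\eps\Upsilon\|\psi\|_{L^\infty}.
\end{equation}

\medskip\noindent\emph{Step 3: moving a body.}
A symmetric stress does no work on the space
\[
\mathcal K_z=\{k\in V:\DD\PP_zk=0\text{ in the fluid}\}.
\]
This space is nontrivial only if the container or a body has a continuous symmetry. Indeed, since $F$ is connected, its elements are exactly the fields $\PP_z^{-1}\sigma+\sum_i\sigma^i1_{B^i}$, where $\sigma,\sigma^i\in\mathcal R$ are tangent to $\partial\Omega$ and $\partial B^i$ respectively. So $\mathcal K_z$ has a basis $k_1(z),\dots,k_l(z)$, $l\ge0$, depending smoothly on $z$.

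By Korn's inequality and compactness, $\|\psi\|+\|\psi\|_{W^{1,2d}}\le C\|\DD\psi\|_{L^{2d}}$ on the orthogonal complement of $\mathcal K_0$ in $V$. For small $z$ this subspace is still a complement of $\mathcal K_z$, and the inequality persists by perturbation. Hence
\begin{equation}\label{korn2}
\inf_{k\in\mathcal K_z}\|\psi-k\|_{L^\infty(\Omega)}\le C\|\DD\PP_z\psi\|_{L^{2d}(\F(q(z)))},\qquad\psi\in V.
\end{equation}

Let $V'$ consist of the $\psi\in V$ that vanish on $\mathcal O$ and satisfy $\int_{B^1}\psi=0$. Suppose that $k\in\mathcal K_0$ is $m_0$-orthogonal to $V'$. Testing in a ball of $F\setminus\overline{\mathcal O}$ shows that its fluid part $\sigma$ is curl free. So $\sigma$ is constant, and it is zero by tangency. Then $k\in V'$, because a tangent solenoidal field on $B^1$ has mean zero. Hence $k=0$. We can thus choose $\psi_1,\dots,\psi_l\in V'$ such that the matrix $m_z(\psi_i,k_j(z))$ is invertible for small $z$.

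Put $\psi_0=\ell(e_1,0,\dots,0)$ and
\[
\lambda_0(t)=\eps\int_0^t\Upsilon,\qquad w=\sum_{i=0}^l\lambda_i(t)\psi_i,\qquad v=v_{h(t)}+w,\qquad\dot z=\beta_z(w).
\]
Each $v_h$ is a steady solution supported in $\mathcal O$, where $w$ vanishes. By \eqref{skew},
\[
\Lambda_t(\psi):=\frac d{dt}m_z(v,\psi)-b_z(v,v,\psi)=\int\partial_tv_h\cdot\psi+m_z(w',\psi)+b_z(w,\psi,w).
\]
We require $\Lambda_t(k_j(z(t)))=0$ for $j=1,\dots,l$. Together with $\dot z=\beta_z(w)$, this is a Carath\'eodory system for $(z,\lambda_1,\dots,\lambda_l)$, which we solve with zero initial values. By \eqref{S1}, $|\lambda'|\le C\eps\Upsilon+C|\lambda|^2$. Since $\Upsilon$ increases,
\[
|\lambda|+|\lambda'|\le C\eps\Upsilon
\]
on a short interval $[0,T]$ independent of $\eps$.

The centroid of the first body has velocity $\lambda_0(t)O(t)e_1$, where the rotation $O(t)$ is close to the identity. Its first coordinate therefore increases strictly.

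\medskip\noindent\emph{Step 4: the Young measure.}
The functional $\psi\mapsto\Lambda_t(\psi)-\int\Sigma_1:\DD\psi$ vanishes on $\mathcal K_{z(t)}$ and is bounded by $C\eps\Upsilon\|\psi\|_{L^\infty(\Omega)}$. By \eqref{korn2}, it is bounded by $C\eps\Upsilon\|\DD\PP_z\psi\|_{L^{2d}(\F(t))}$.

Integrate in time. Apply the Hahn--Banach theorem to the subspace of $L^1(0,T;L^{2d}(\Omega))$ formed by the matrices $\Upsilon1_{\F(t)}\DD\varphi$, where $\varphi$ is a test function. After adding $\Sigma_1$, we obtain a measurable symmetric matrix field $\Sigma$ such that
\[
\int_0^T\Lambda_t(\PP_z^{-1}\varphi)=\int_0^T\!\!\int_{\F(t)}\Sigma:\nabla\varphi,\qquad\|\Sigma(t)\|_{L^1(\F(t))}\le C\eps\Upsilon(t).
\]
In the fluid, let $Y$ be the Gaussian measure with mean $\PP_zv$ and covariance $\Sigma+|\Sigma|I\ge0$. On the bodies, let $Y=\delta_{\PP_zv}$. Since $\dv\varphi=0$, identity \eqref{chain} gives \eqref{mom} with $\mu=0$. By \eqref{gain}, the energy is at most $E_0-c_2\Upsilon+C\eps\Upsilon$. For small $\eps$, \eqref{energy} holds with $\D=0$. \qed

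\section{Appendix}\label{s:app}

\subsection{Derivation of \eqref{korn}}\label{a:korn}

The first estimate is Korn's inequality for $\PP_z\psi$. For the second, subtract $\ell\psi$; the resulting cross terms are controlled by the first estimate. After applying $\PP_z$, it remains to consider a smooth solenoidal field $w$ tangent to the boundary of $\F=\F(q(z))$. We have
\[
|\nabla w|^2=2|\DD w|^2-\dv(w\cdot\nabla w),\qquad w\cdot\nabla w=2(\DD w)w-\tfrac12\nabla|w|^2,
\]
and $(w\cdot\nabla w)\cdot\vn=O(|w|^2)$ on $\partial\F$. Multiply the first identity by $|w|^2$ and integrate:
\[
\int_\F|w|^2|\nabla w|^2+\frac12\int_\F\big|\nabla|w|^2\big|^2\le2\int_\F|w|^2|\DD w|^2+2\int_\F\nabla|w|^2\cdot(\DD w)w+C\int_{\partial\F}|w|^4 .
\]
Young's inequality and the trace inequality for $|w|^2$ let us absorb the terms containing $\nabla|w|^2$. What remains on the right is at most $C(\|\DD w\|_{L^\infty}^2+\|w\|_{L^\infty}^2)\|w\|_{L^2}^2$.

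\subsection{Derivation of \eqref{res}}\label{a:res}

We keep the notation $\alpha=gu$ and $S\alpha=gU+\nabla\phi$, and repeatedly use $1+\|u\|_{L^4}\le\theta/r$. Differentiating the definition of $U$ and using \eqref{skew} gives, for $w\in V$,
\[
\langle f,w\rangle=b_z(u,u,Kw)-b_z(U,U,w)+m_z'(U-u;U,w).
\]
The last term is at most $C\theta\|w\|$. If $w=\ell w$, then $Kw=w$, and \eqref{b1} bounds the first two terms together by $C\theta\|w\|$. By density it remains to treat solenoidal $w\in C_c^\infty(F)$. For such $w$,
\[
b_z(v,v,w)=\int_Fgv\cdot(c(v)\cdot\nabla w)+\int_FQ(v)\cdot w,
\]
where $Q(v)(x)$ is a quadratic polynomial in $v(x)$ and $(v^i)$ with smooth coefficients. Write $c=c(u)$ and $c_U=c(U)$. Then
\begin{equation}\label{diff}
b_z(u,u,S^*w)-b_z(U,U,w)=\int_Fw\cdot\Big(SQ(u)-Q(U)+c_U\cdot\nabla(gU)-(\nabla\Theta)^T\big[\dv(\alpha\otimes c)_r\big]\circ\Theta\Big).
\end{equation}
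By H\"older's inequality and \eqref{u2},
\[
\|SQ(u)-Q(u)\|_{L^2}+\|Q(u)-Q(U)\|_{L^2}\le C\theta(1+\|u\|_{L^4})\le C\theta^2/r .
\]

For the transport terms we use the commutator $R=(\alpha\otimes c)_r-\alpha_r\otimes c_r$ of Constantin, E and Titi \cite{CET}. Since $\dv c_r=0$,
\[
\dv(\alpha\otimes c)_r=c_r\cdot\nabla\alpha_r+\dv R.
\]
Define
\[
\delta(x)^4=r^{-d}\int_{F\cap B(x,4r)}\big(|\alpha(y)-\alpha(x)|^4+|c(y)-c(x)|^4\big)dy,
\]
so that $\|\delta\|_{L^4}\le C\theta$. Subtracting the constants $\alpha(x)$ and $c(x)$ changes neither $R$ nor $\nabla\alpha_r$. Therefore
\[
|c_r(\Theta x)-c(x)|+r|\nabla\alpha_r(\Theta x)|\le C\delta(x),\qquad|\nabla R(\Theta x)|\le C\delta(x)^2/r .
\]
Both $\nabla\Theta-I$ and $\nabla^2\Theta$ are $O(r)$. With \eqref{u2} this gives
\begin{align*}
\|c_r\circ\Theta-c_U\|_{L^4}+\|(\nabla\alpha_r)\circ\Theta-\nabla S\alpha\|_{L^4}&\le C\theta,\\
\|c_U\|_{L^4}+\|(\nabla\alpha_r)\circ\Theta\|_{L^4}&\le C\theta/r .
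\end{align*}
Consequently
\[
\big\|(\nabla\Theta)^T[\dv(\alpha\otimes c)_r]\circ\Theta-c_U\cdot\nabla S\alpha\big\|_{L^2}\le C\theta^2/r .
\]
What is left of \eqref{diff} is
\[
-\int_Fw\cdot(c_U\cdot\nabla)\nabla\phi=\int_Fw\cdot(\nabla c_U)^T\nabla\phi ,
\]
because $w$ is orthogonal to $\nabla(c_U\cdot\nabla\phi)$. By \eqref{u5}, this is at most $C\|w\|\theta^2/r$. This proves \eqref{res}.

\end{document}
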